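\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem*{Thm*}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Question}[Thm]{Question}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fp}{\mathfrak p}
\newcommand{\e}{\operatorname{e}}
\newcommand{\ehk}{\e_{HK}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bA}{\mathbb A}

\begin{document}

\title[Hilbert-Kunz multiplicities of non-terminal hypersurfaces]
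{The least Hilbert-Kunz multiplicity of a non-terminal hypersurface singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a hypersurface singularity with Hilbert-Kunz multiplicity less than $3/2$ is terminal, in every dimension and every positive characteristic. The constant is best possible. The same hypothesis forces the minimal log discrepancy at each point of codimension $r$ to be at least $r-O(\sqrt r)$, and the order of this error term is also best possible. For each $\delta>0$, Hilbert-Kunz multiplicity at most $3/2-\delta$ implies strong F-regularity once the characteristic exceeds a bound depending only on $\delta$ and the dimension.
\end{abstract}

\maketitle

\section{Introduction}

Consider a Noetherian local ring $(R,\m)$ of dimension $d$ and prime characteristic $p$. We write $q$ for a power of $p$, $\m^{[q]}$ for the ideal generated by the $q$th powers of the elements of $\m$, and $\lambda$ for length.

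\begin{Def}
The \emph{Hilbert-Kunz multiplicity} of $R$ is
\[
\ehk(R)=\lim_{q\to\infty}\frac{\lambda(R/\m^{[q]})}{q^d}.
\]
The limit exists by \cite{Mo}. The usual multiplicity is denoted by $\e(R)$.
\end{Def}

Among formally unmixed rings, the value $\ehk(R)=1$ characterizes the regular ones. There are two natural problems about rings for which $\ehk(R)$ is near $1$. The first is to find the least value taken by a singular ring of dimension $d$. Aberbach and Enescu \cite{AE} gave the first bound above $1$ that depends only on $d$, and it was improved in \cite{AE2} and \cite{CDHZ}. Watanabe and Yoshida \cite{WY} conjectured that the quadric is extremal, which was proved for complete intersections in \cite{ES} and \cite{CR}. See \cite{CM} for a recent account.

This paper is about the second problem, posed by Blickle and Enescu \cite[Section 3]{BE}: find the least Hilbert-Kunz multiplicity of a singularity of a prescribed kind. The basic result is the following sharpening of a theorem in \cite{BE}.

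\begin{Thm}[Aberbach-Enescu \cite{AE}]
A formally unmixed local ring of dimension $d\ge2$ with $\ehk(R)\le 1+\max\{1/d!,\,1/\e(R)\}$ is Gorenstein and F-regular.
\end{Thm}

For the first problem the answer tends to $1$ as $d$ grows. For the second, one expects that the dimension plays no role.

\begin{Question}[Watanabe-Yoshida {\cite[Section 1]{WY}}]\label{question}
Does $\ehk(R)<2$ force a formally unmixed local ring $R$ to be F-rational?
\end{Question}

Watanabe and Yoshida answered this positively for $d\le 3$ and for $\e(R)=2$. In general, the known thresholds tend to $1$, even for hypersurfaces. A hypersurface satisfies $\ehk(R)\ge\beta_{d+1}\e(R)$ with $\beta_{d+1}\sim\sqrt{6/(\pi d)}$, by \cite{BC} and \cite[Section 2]{WY}. If it is not F-regular, it also satisfies $\ehk(R)\ge \e(R)/(\e(R)-1)$, by \cite{AE}. Together these give the threshold $1+\beta_{d+1}$.

We obtain a threshold for hypersurfaces that is independent of the dimension, the multiplicity and the characteristic. By a \emph{hypersurface singularity} we mean a local ring $R=\cO_{X,x}$, where $X$ is a prime divisor on a smooth variety over an algebraically closed field of characteristic $p$, and $x$ is a closed point. The singularity need not be isolated or graded. Our main result is Theorem~\ref{main}:

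\begin{Thm*}
Let $R=\cO_{X,x}$ be a hypersurface singularity.
\begin{itemize}
\item[a)] If $\ehk(R)<3/2$, then $X$ is terminal at $x$.
\item[b)] If $\ehk(R)\le 3/2$, then $X$ is canonical at $x$. Moreover, every divisor over $X$ whose center contains $x$ and has codimension $r$ has log discrepancy at least
\[
r+3-\sqrt{12(r+1)}.
\]
\end{itemize}
\end{Thm*}

The product of the cone $uv=w^2$ with an affine space has Hilbert-Kunz multiplicity $3/2$ and is not terminal. So part (a) solves the problem of Blickle and Enescu for non-terminal hypersurfaces: in each dimension $d\ge2$ and each characteristic, the least value is exactly $3/2$. For comparison with (b), the minimal log discrepancy at a smooth point of codimension $r$ is $r$. The loss of order $\sqrt r$ cannot be avoided (Remark~\ref{sharp}).

Theorem~\ref{Freg} draws the consequence for F-singularities:

\begin{Thm*}
For every $d$ and every $\delta>0$ there is a number $p_0$ such that every hypersurface singularity of dimension $d$ and characteristic $p\ge p_0$ with $\ehk(R)\le 3/2-\delta$ is strongly F-regular.
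\end{Thm*}

These results fall short of a full answer to Question~\ref{question}. They concern only hypersurfaces, they do not cover the range $3/2<\ehk(R)<2$, and F-regularity is obtained only in large characteristic.

As in \cite{HM}, we regard the equation $f$ as an operator on the Frobenius neighborhood of a point, and we bound its corank by means of a filtration. For the filtration by degree this is the argument of \cite{BC}. The difficulty is that a divisor of small discrepancy may appear only after many blow-ups, and we have no formula for the filtration that it induces. We avoid computing that filtration. Each blow-up gives a lattice in a fixed vector space over $k((t))$. The distance between consecutive lattices is an explicit integral, while a small Hilbert-Kunz multiplicity forces the first and last lattices to be far apart. The triangle inequality then gives Theorem~\ref{key}, from which the other results follow.

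The blow-ups are the dilatations of N\'eron's smoothening process \cite[Chapter 3]{BLR}. The multiplicities along them are a version of the Nash multiplicity sequences of Lejeune-Jalabert \cite{LJ} and Hickel \cite{Hi}. Their relation to discrepancies (Proposition~\ref{exist}) is a form of inversion of adjunction; compare \cite{EMY} and \cite{IR}. No resolution of singularities in positive characteristic is used.

\section{Definitions and known results}

From now on $k$ is an algebraically closed field of characteristic $p$, $Y$ is a smooth $k$-variety of dimension $n$, and $X\subset Y$ is a prime divisor. All questions are local, so we assume that $X$ is defined by one equation $f$.

\begin{Def}
Let $W$ be a normal Gorenstein variety. A \emph{divisor over} $W$ is a prime divisor $E$ on a normal variety $W'$ with a birational morphism $W'\to W$. Its \emph{center} is the closure of its image. Its \emph{log discrepancy} is $a_W(E)=\ord_E(\sigma)+1$, where $\sigma$ generates the canonical sheaf of $W$ at the generic point of the center.

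A variety is \emph{canonical} (respectively \emph{terminal}) at a point if it is normal there and the log discrepancy is at least $1$ (respectively $2$) for every divisor whose center contains the point and has codimension at least $2$.
\end{Def}

\begin{Rem}\label{facts}
We use the following standard facts.
\begin{itemize}
\item[a)] If $W$ is smooth at the generic point of the center of $E$, and $g_1,\dots,g_r$ is a regular system of parameters there, then $a_W(E)\ge\sum\ord_E(g_i)\ge r$.
\item[b)] If $\eta\in X$ specializes to $x$, then $\ehk(\cO_{X,\eta})\le\ehk(\cO_{X,x})$. The Hilbert-Kunz multiplicity is unchanged by a flat local extension whose closed fiber is a field. See \cite{Ku} and \cite[Proposition 1.2]{WY}.
\item[c)] In dimension one, $\ehk=\e$. So if $\ehk(\cO_{X,x})<2$, then $\cO_{X,x}$ is regular in codimension one, and therefore normal.
\item[d)] Let $A$ be a two-dimensional Cohen-Macaulay local ring with algebraically closed residue field $K$, with $\e(A)=2$ and $\ehk(A)=3/2$. Then the associated graded ring of $A$ is $K[u,v,w]/(uv-w^2)$ \cite[Theorem D]{WY}. We call $A$ an $A_1$ singularity.
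\end{itemize}
\end{Rem}

The blow-ups will take place in $Y\times\bA^1$. We write $t$ for the coordinate on $\bA^1$.

\begin{Def}\label{seq}
Put $\cY_0=Y\times\bA^1$ and $f_0=f$. A \emph{dilatation sequence} of length $N\ge1$ is constructed as follows, for $j=0,\dots,N-1$.

Let $F_j$ and $\cX_j$ be the divisors $t=0$ and $f_j=0$ on $\cY_j$. Choose an irreducible closed subvariety $Z_j\subseteq F_j\cap\cX_j$, which is required to dominate $Z_{j-1}$ if $j>0$. Shrink $\cY_j$ around the generic point of $Z_j$ so that $Z_j$ is smooth. Put
\[
c_j=\operatorname{codim}(Z_j,F_j),\qquad m_j=\text{the order of $f_j$ along $Z_j$ in $\cY_j$}.
\]
Let $\cY_{j+1}$ be the chart of the blow-up of $Z_j$ on which $t$ generates the exceptional ideal, and put $f_{j+1}=f_j/t^{m_j}$.

We regard $Z_0$ as a subvariety of $X$. We set
\[
M=\sum_{j<N}m_j,\qquad D=\sum_{j<N}(c_j-m_j).
\]
\end{Def}

Suppose that $t,y_1,\dots,y_{c_j},z_1,\dots,z_{n-c_j}$ are local coordinates on $\cY_j$ in which $Z_j$ is given by $t=y=0$. Then $t,y/t,z$ are coordinates on $\cY_{j+1}$. Thus $\cY_{j+1}$ is smooth over $\bA^1$, and $F_{j+1}$ is an affine bundle over $Z_j$. The function $f_{j+1}$ is not divisible by $t$, so $\cX_{j+1}$ is the strict transform of $\cX_j$. It follows that $c_j\ge1$ for all $j$. Note also that $f=t^Mf_N$.

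Finally, let $U_1,U_2,\dots$ be independent random variables, uniformly distributed on $[-\frac12,\frac12]$. Put
\[
S_c=U_1+\dots+U_c,\qquad \kappa(c)=\mathbb E\,|S_c|,\qquad \tau(c)=c+2-12\kappa(c).
\]

\begin{Lma}\label{tau}
The function $\tau$ is nondecreasing. It satisfies $\tau(1)=0$, $\tau(3)=1/8$, $\tau(6)>1$, and $\tau(c)\ge c+2-\sqrt{12c}$.
\end{Lma}

\begin{proof}
Let $h_c$ be the maximum of the density of $S_c$. These numbers are nonincreasing, with $h_1=1$, $h_3=3/4$ and $h_4=2/3$. For real $s$ we have $\mathbb E|s+U_1|-|s|=\max\{0,\frac12-|s|\}^2$, and this function of $s$ has integral $1/12$. Hence $\kappa(c+1)-\kappa(c)\le h_c/12$. Equivalently,
\[
\tau(c+1)-\tau(c)\ge1-h_c\ge0.
\]
Clearly $\kappa(1)=1/4$. The density of $S_3$ is $\frac34-s^2$ for $|s|\le\frac12$ and $\frac12(\frac32-|s|)^2$ for $\frac12\le|s|\le\frac32$. This gives $\kappa(3)=13/32$ and $\tau(3)=1/8$. Therefore $\tau(6)\ge\frac18+\frac14+\frac13+\frac13=\frac{25}{24}$. The last assertion follows from $\kappa(c)^2\le\mathbb E\,S_c^2=c/12$.
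\end{proof}

\section{Hilbert-Kunz lower bounds via lattices}

We begin with linear algebra.

\begin{Lma}\label{window}
Let $A$ be a vector space with basis $v_1,\dots,v_Q$, let $a_1,\dots,a_Q$ be integers, and let $M$ be a positive integer. Let $\phi$ be an endomorphism that sends each $v_i$ into the span of the $v_j$ with $a_j\ge a_i+M$. Put $b=\dim\operatorname{coker}\phi$. Then, for all real $s$ and $\rho\ge0$,
\[
\#\{i:|a_i-s|\le\rho\}\le b\left(\frac{2\rho}{M}+1\right).
\]
\end{Lma}

\begin{proof}
Let $A_u$ be the span of the $v_i$ with $a_i\ge u$. Since $\phi(A_u)\subseteq A_{u+M}$, we have $\dim A_u-\dim A_{u+M}\le\dim\ker\phi=b$. So any $M$ consecutive integers account for at most $b$ of the indices $i$. The integers in an interval of length $2\rho$ can be covered by at most $2\rho/M+1$ such blocks.
\end{proof}

Applied to a monomial basis, the lemma gives the weighted form of the bound in \cite{BC}. We need two special cases.

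\begin{Prop}\label{weights}
Let $K$ be a field of characteristic $p$. Let $\m$ be the maximal ideal of $K[[y_1,\dots,y_c]]$, let $0\ne g\in\m^2$, and put $A=K[[y_1,\dots,y_c]]/(g)$.
\begin{itemize}
\item[a)] If $c=3$, then $\ehk(A)\ge3/2$.
\item[b)] If $c\in\{4,5\}$ and $g\in(y_1^2)+\m^3$, then $\ehk(A)>3/2$.
\end{itemize}
\end{Prop}

\begin{proof}
Give $y_i$ a positive integer weight $w_i$, and suppose that every monomial of $g$ has weight at least $M$. Apply Lemma~\ref{window} to multiplication by $g$ on $K[[y]]/\m^{[q]}$, with $s=(q-1)\sum w_i/2$ and $\rho=\epsilon q$. Letting $q\to\infty$ gives
\[
\ehk(A)\ge\frac{M}{2\epsilon}\,\mathbb P\left(\left|\textstyle\sum w_iU_i\right|\le\epsilon\right).
\]
Hence $\ehk(A)$ is at least $M$ times the density of $\sum w_iU_i$ at $0$.

For (a), take all weights equal to $1$ and $M=2$. The bound is $2h_3=3/2$.

For (b), take the weights $(3,2,\dots,2)$ and $M=6$. The bound is $2\,\mathbb P(|S_{c-1}|\le\frac34)$. This probability is $55/64$ for $c=4$ and $817/1024$ for $c=5$. Both exceed $3/4$.
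\end{proof}

Let $V=k[[t]]$. A \emph{lattice} in a finite-dimensional $k((t))$-vector space $T$ is a finitely generated $V$-submodule that spans $T$. For lattices $\Lambda$ and $\Lambda'$ put
\[
\dist(\Lambda,\Lambda')=\lambda\bigl(\Lambda/(\Lambda\cap\Lambda')\bigr)+\lambda\bigl(\Lambda'/(\Lambda\cap\Lambda')\bigr).
\]
This is a metric. Indeed, $(\Lambda\cap\Lambda')/(\Lambda\cap\Lambda'\cap\Lambda'')$ embeds in $\Lambda'/(\Lambda'\cap\Lambda'')$, so the first summand satisfies the triangle inequality, and by symmetry so does the second. The distance is unchanged when both lattices are multiplied by the same power of $t$.

\begin{Lma}\label{far}
Let $\dim T=Q\ge1$ and $M\ge1$. Let $\phi$ be an endomorphism of $T$, and let $\Lambda,\Lambda'$ be lattices with $\phi\Lambda\subseteq\Lambda$ and $\phi\Lambda'\subseteq t^M\Lambda'$. Put $b=\dim_k\Lambda/(t\Lambda+\phi\Lambda)$. Then $b\geq 1$ and
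\[
\dist(\Lambda,\Lambda')\ge\frac{M(Q-b)^2}{4b}.
\]
\end{Lma}

\begin{proof}
By the theory of elementary divisors, there are a basis $e_1,\dots,e_Q$ of $\Lambda'$ and integers $a_i$ such that the $v_i=t^{a_i}e_i$ form a basis of $\Lambda$. Then $\dist(\Lambda,\Lambda')=\sum|a_i|$.

The coefficient of $e_j$ in $\phi e_i$ has order at least $M$. So the coefficient of $v_j$ in $\phi v_i$ has order at least $M+a_i-a_j$. It therefore vanishes modulo $t$ unless $a_j\ge a_i+M$. Thus Lemma~\ref{window} applies to $\Lambda/t\Lambda$. In particular $b\ge1$, and
\begin{align*}
\sum_i|a_i|&=\int_0^\infty\#\{i:|a_i|>\rho\}\,d\rho\\
&\ge\int_0^\infty\max\left\{0,\;Q-b-\frac{2b\rho}{M}\right\}d\rho=\frac{M(Q-b)^2}{4b}.\qedhere
\end{align*}
\end{proof}

We can now prove the main estimate of the paper.

\begin{Thm}\label{key}
Consider a dilatation sequence of length $N$, and let $\eta\in X$ be the generic point of $Z_0$. Then
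\[
\ehk(\cO_{X,\eta})\ge\frac{m_0+\dots+m_{N-1}}{4\bigl(\kappa(c_0)+\dots+\kappa(c_{N-1})\bigr)}.
\]
\end{Thm}

\begin{proof}
Put $h=\ehk(\cO_{X,\eta})$ and fix $q$. For a closed point $\xi\in X$, the length of $\cO_{X,\xi}/\m_\xi^{[q]}$ is the dimension of the fiber at $\xi$ of the pushforward of $\cO_X$ by the $q$th power Frobenius. For $\xi$ in a dense open subset of $Z_0$, it equals the dimension of the fiber at $\eta$, which is
\[
b=q^{\dim Z_0}\,\lambda\bigl(\cO_{X,\eta}/\m_\eta^{[q]}\bigr)=(h+o(1))\,q^{n-1}.
\]
Here and below, $o(1)$ refers to $q\to\infty$ with the dilatation sequence fixed.

The map $F_N\to Z_0$ is dominant. Choose a closed point $\xi_N\in F_N$ whose image lies in the open subset above. For $j<N$, let $\xi_j\in Z_j$ be its image. Since $\cY_N$ is smooth over $\bA^1$, there is a section $\Spec V\to\cY_N$ through $\xi_N$. It induces a section of $\cY_j$ through $\xi_j$ for each $j$.

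Let $B_j$ be the completed local ring of $\cY_j$ at $\xi_j$, and let $\fp_j\subset B_j$ be the ideal of the section. Put
\[
\Lambda_j=B_j/\fp_j^{[q]}.
\]
This is a free $V$-module of rank $q^n$. The maps $B_j\to B_{j+1}$ induce $V$-algebra maps $\Lambda_j\to\Lambda_{j+1}$.

Fix $j<N$ and write $c=c_j$. Choose coordinates with $B_j=V[[y_1,\dots,y_c,z_1,\dots,z_{n-c}]]$ in which the ideal of $Z_j$ is $(t,y)$. The values of the $y_i$ and $z_i$ on the section lie in $tV$. Subtracting these values does not change the ideal $(t,y)$, so we may assume that $\fp_j=(y,z)$. With $y'=y/t$ we then have $B_{j+1}=V[[y',z]]$ and $\fp_{j+1}=(y',z)$. On the monomial bases, with all exponents less than $q$, the map $\Lambda_j\to\Lambda_{j+1}$ is
\[
y^\alpha z^\beta\longmapsto t^{|\alpha|}\,(y')^\alpha z^\beta .
\]
It is therefore injective, and it becomes an isomorphism after inverting $t$. So all the $\Lambda_j$ are lattices in a single $k((t))$-algebra $T$. Put $s_j=\lfloor c(q-1)/2\rfloor$. The formula above and a Riemann sum give
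\[
\dist(\Lambda_j,t^{s_j}\Lambda_{j+1})=q^{n-c}\sum_{\alpha\in\{0,\dots,q-1\}^c}\bigl||\alpha|-s_j\bigr|=(\kappa(c_j)+o(1))\,q^{n+1}.
\]
With $s=\sum s_j$, the triangle inequality yields
\begin{equation}\label{upper}
\dist(\Lambda_0,t^s\Lambda_N)\le\Bigl(\sum_{j<N}\kappa(c_j)+o(1)\Bigr)q^{n+1}.
\end{equation}

Now let $\phi$ be multiplication by $f$ on $T$. It preserves $\Lambda_0$. Since $f=t^Mf_N$, it sends $t^s\Lambda_N$ into $t^M\cdot t^s\Lambda_N$. Moreover
\[
\Lambda_0/(t\Lambda_0+f\Lambda_0)=\cO_{X,\xi_0}/\m_{\xi_0}^{[q]}
\]
has dimension $b$. Lemma~\ref{far} gives
\begin{equation}\label{lower}
\dist(\Lambda_0,t^s\Lambda_N)\ge\frac{M(q^n-b)^2}{4b}=\Bigl(\frac{M}{4h}+o(1)\Bigr)q^{n+1}.
\end{equation}
The theorem follows from \eqref{upper} and \eqref{lower} by letting $q\to\infty$.
\end{proof}

\begin{Cor}\label{deficit}
In the situation of Theorem~\ref{key}, put $h=\ehk(\cO_{X,\eta})$. Then
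\[
D\ \ge\ \Bigl(\frac3h-2\Bigr)M+\sum_{j<N}(m_j-2)+\sum_{j<N}\tau(c_j).
\]
\end{Cor}

\begin{proof}
By Theorem~\ref{key}, $3M/h\le\sum 12\kappa(c_j)=\sum(c_j+2-\tau(c_j))$. Now substitute $\sum c_j=M+D$ and $2N=M-\sum(m_j-2)$.
\end{proof}

\section{Dilatations and comparison with log discrepancies}

We now attach a dilatation sequence to a divisor.

\begin{Rem}\label{extension}
Let $E$ be a divisor over a variety $W$, and let $\ell$ be a positive integer. The formula
\[
w\Bigl(\sum_i g_it^i\Bigr)=\min_i\{\ell\ord_E(g_i)+i\}
\]
defines an integer-valued valuation of $k(W)(t)$ with $w(t)=1$. It equals $\ord_G$, where $G$ is the exceptional divisor of the weighted blow-up of $E\times\{0\}$ with weights $(\ell,1)$. For a nonzero rational form $\sigma$ of top degree on $W$, we have
\[
\ord_G(\sigma\wedge dt)=\ell(\ord_E(\sigma)+1).
\]

Since $w(t)=1$ is the least positive value of $w$, the following holds. If we blow up the center of $w$ on a model on which $t$ is regular, then the new center lies in the chart where $t$ generates the exceptional ideal. It also dominates the old center.
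\end{Rem}

\begin{Prop}\label{exist}
Assume that $X$ is normal. Let $E$ be a divisor over $X$ whose center $Z$ is contained in the singular locus. Then there is a dilatation sequence with $Z_0=Z$, with $m_j\ge2$ for all $j<N$, and with $D\le a_X(E)$.
\end{Prop}

\begin{proof}
Take $w=\ord_G$ as in Remark~\ref{extension}, with $W=X$ and $\ell=1$. Let $Z_j$ be the center of $w$ on $\cX_j$, and continue the sequence as long as $m_j\ge2$. We have $Z_0=Z$ and $m_0\ge2$.

We first check that the process stops. Let $J_j$ be the ideal of $\cO_{\cX_j,Z_j}$ generated by the elements $\partial f_j$, where $\partial$ runs over the $k[t]$-derivations of $\cO_{\cY_j,Z_j}$. For any such $\partial$, the derivation $t\partial$ is regular on $\cY_{j+1}$, and $t\partial f_{j+1}=t^{1-m_j}\partial f_j$. Hence
\[
0\le w(J_{j+1})\le w(J_j)-(m_j-1).
\]
Since $X$ is generically smooth, $w(J_0)$ is finite. So we reach an index $N$ at which $f_N$ has order one along the center of $w$. As $k$ is perfect, $\cX_N$ is smooth at the generic point of that center.

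Let $\Omega_j$ be a local generator of the canonical sheaf of $\cY_j$. Let $\sigma_j$ be the Poincar\'e residue of $\Omega_j/f_j$, regarded as a rational form on $X\times\bA^1$. In the coordinates that follow Definition~\ref{seq},
\[
dt\wedge dy\wedge dz=t^{c_j}\,dt\wedge d(y/t)\wedge dz .
\]
So up to units we have $\Omega_j=t^{c_j}\Omega_{j+1}$ and $\sigma_j=t^{c_j-m_j}\sigma_{j+1}$. By Remark~\ref{extension}, $\ord_G(\sigma_0)=a_X(E)$. The form $\sigma_N$ is regular at a smooth center, so $\ord_G(\sigma_N)\ge0$. Therefore $a_X(E)=D+\ord_G(\sigma_N)\ge D$.
\end{proof}

One configuration is not excluded by Corollary~\ref{deficit} and needs a separate argument.

\begin{Lma}\label{square}
Suppose that a dilatation sequence has $m_0=\dots=m_j=2$ and $c_j=1$. Let $\eta$ be the generic point of $Z_0$. Then the quadratic initial form of $f$ in $\cO_{Y,\eta}$ is the square of a linear form over the algebraic closure of $k(\eta)$.
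\end{Lma}

\begin{proof}
Choose a closed point $\xi_j\in Z_j$, and let $\xi_i\in Z_i$ be its images for $i\le j$. At $\xi_i$, choose coordinates $t,y,z$ in which $Z_i$ is given by $t=y=0$. Since $f_i\in(t,y)^2$, there is a quadratic form $\Phi_i(t,y)$ with coefficients in $k$ such that $f_i\equiv\Phi_i$ modulo $\m_{\xi_i}^3$. The quadratic part of $f_i|_{F_i}$ at $\xi_i$ is $Q_i=\Phi_i(0,y)$.

Let $i<j$. The fiber of $F_{i+1}$ over $\xi_i$ is an affine space with coordinates $y'=y/t$, and $f_{i+1}$ restricts to $\Phi_i(1,y')$ on it. The quadratic Taylor term of this polynomial at any point is $\Phi_i(0,\cdot)$. Hence $Q_i$ is the restriction of $Q_{i+1}$ to the tangent space of the fiber. In particular, if $Q_{i+1}$ is a square, so is $Q_i$.

The form $Q_j$ involves only one variable, so it is a square. Thus $Q_0$ is a square. The points $\xi_0$ that arise in this way are dense in $Z_0$. The squares of linear forms make up a closed subset of the space of quadratic forms, so the assertion holds at the geometric generic point.
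\end{proof}

We have everything needed for the main theorem.

\begin{Thm}\label{main}
Let $R=\cO_{X,x}$ be a hypersurface singularity with $\ehk(R)\le3/2$. Then $R$ is normal. Let $E$ be a divisor over $X$ whose center $Z$ contains $x$ and has codimension $r\geq 2$. Then:
\begin{itemize}
\item[a)] $a_X(E)\ge\max\bigl\{1,\ r+3-\sqrt{12(r+1)}\bigr\}$;
\item[b)] $a_X(E)\ge2$, unless $\ehk(R)=3/2$, $r=2$, and $X$ has an $A_1$ singularity at the geometric generic point of $Z$.
\end{itemize}
In particular, $X$ is canonical at $x$, and it is terminal at $x$ if $\ehk(R)<3/2$.
\end{Thm}

\begin{proof}
The ring $R$ is normal by Remark~\ref{facts}(c), so after shrinking we may assume that $X$ is normal. If $Z$ is not contained in the singular locus, then $a_X(E)\ge r$ and both assertions hold.

Otherwise, take the dilatation sequence of Proposition~\ref{exist}. It has $c_0=r+1\ge3$. Let $\eta$ be the generic point of $Z$, and put $h=\ehk(\cO_{X,\eta})$. Then $h\le\ehk(R)\le3/2$, so $3/h-2\ge0$. Corollary~\ref{deficit} and Lemma~\ref{tau} give
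\begin{equation}\label{maineq}
a_X(E)\ \ge\ D\ \ge\ \sum_{j<N}(m_j-2)+\tau(c_0).
\end{equation}
Each $m_j-2$ is nonnegative. Also $\tau(c_0)\ge1/8$ and $\tau(c_0)\ge r+3-\sqrt{12(r+1)}$. Since $a_X(E)$ is an integer, this proves (a).

For (b), suppose that $a_X(E)\le1$. As $\tau(c_0)>0$, inequality \eqref{maineq} forces $m_j=2$ for all $j<N$. As $\tau(6)>1$, it also forces $c_0\le5$.

Let $K$ be the algebraic closure of $k(\eta)$. Complete $\cO_{Y,\eta}$ and extend a coefficient field to $K$. This turns $\cO_{X,\eta}$ into a ring
\[
A=K[[y_1,\dots,y_{c_0}]]/(f)
\]
of multiplicity two, with $\ehk(A)=h$.

Assume that $c_0\in\{4,5\}$. Then $\sum(c_j-2)=D\le1$, while $c_0-2\ge2$. So $c_j=1$ for some $j$. By Lemma~\ref{square}, after a linear change of variables we have $f\in(y_1^2)+(y_1,\dots,y_{c_0})^3$. Proposition~\ref{weights}(b) then gives $h>3/2$, a contradiction.

Hence $c_0=3$, that is, $r=2$. Proposition~\ref{weights}(a) gives $h\ge3/2$, so $h=\ehk(R)=3/2$. By Remark~\ref{facts}(d), $A$ is an $A_1$ singularity.
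\end{proof}

\begin{Rem}\label{sharp}
Both parts of the theorem are sharp, the first up to the constant in front of $\sqrt r$.

1. Let $X$ be given by $uv=w^2$ in $\bA^{d+1}$, where $d\ge2$. Its Hilbert-Kunz multiplicity at the origin is $3/2$ in every characteristic. Blowing up the singular locus produces a divisor of log discrepancy $1$.

2. Let $m\ge2$ and $n=m^2$, and let $X$ be given by $x_1^m+\dots+x_n^m=0$ in $\bA^n$, with $p>m$. The origin has codimension $r=n-1$ in $X$. Blowing it up gives a divisor of log discrepancy
\[
n-m=r+1-\sqrt{r+1}.
\]
We check that $\ehk<3/2$ for $p\gg0$. The limit of $\ehk$ as $p\to\infty$ was computed by Gessel and Monsky \cite{GM}. Their formula is the sum of the values of the density of $S_n/m$ at the integers. By Poisson summation, this sum equals
\[
1+2\sum_{i\ge1}\left(\frac{\sin(\pi i/m)}{\pi i/m}\right)^{n}.
\]
For $i\le m$, use the inequality $0\le(\sin s)/s\le\exp(-s^2/6)$ on $(0,\pi]$. These terms add up to less than $\sum_{i\ge1}\exp(-\pi^2i^2/6)<0.2$. The terms with $i>m$ add up to at most $\pi^{-n}m/(n-1)<0.01$. So the limit is less than $1.42$.
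\end{Rem}

\section{F-regularity in large characteristic}

Let $(S,\m)=\cO_{Y,x}$ and $R=S/(f)$, where $x$ is a singular closed point of $X$. Let $J\subseteq S$ be the ideal generated by the partial derivatives of $f$ in a system of local coordinates, and put
\[
\fa=(f)+J^2.
\]
For a nonzero ideal $\fb\subseteq\m$, let $\nu_\fb(q)$ be the largest $i$ such that $\fb^i\not\subseteq\m^{[q]}$. The limit of $\nu_\fb(q)/q$ is the F-pure threshold of $\fb$.

We first bound the log canonical threshold of $\fa$ from below. This is where Corollary~\ref{deficit} is used.

\begin{Prop}\label{lct}
Let $\gamma>0$, and suppose that $3/\ehk(R)-2\ge\gamma$. Then
\[
a_Y(E)\ge(1+\gamma/2)\ord_E(\fa)
\]
for every divisor $E$ over $Y$ with center $x$.
\end{Prop}

\begin{proof}
Fix $\ell\ge1$, and take $w=\ord_G$ as in Remark~\ref{extension} with $W=Y$. Let $Z_j$ be the center of $w$ on $\cY_j$, and continue as long as $f_j$ has order $m_j\ge2$ along $Z_j$. The process stops, because $0\le w(f_{j+1})=w(f_j)-m_j$. We obtain a dilatation sequence of some length $N\ge1$. At the generic point of the center of $w$ on $\cY_N$, the function $f_N$ is either a unit or a regular parameter.

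By Corollary~\ref{deficit}, $\sum c_j\ge(1+\gamma)M$. With $\Omega_j$ as in the proof of Proposition~\ref{exist}, Remark~\ref{facts}(a) gives $\ord_G(\Omega_N)\ge w(f_N)-1$. Since $w(f)=M+w(f_N)$, we get
\begin{equation}\label{lcteq}
\ell\,a_Y(E)=\ord_G(\Omega_0)=\sum_{j<N}c_j+\ord_G(\Omega_N)\ge w(f)+\gamma M-1 .
\end{equation}

We claim that $w(\fa)\le2M$. If $w(f_N)\le1$, then $w(f)\le M+1\le2M$. If $w(f_N)\ge2$, then $f_N$ is a regular parameter. So there is a $k$-derivation $\partial$ of the local ring of $\cY_N$ at the center of $w$ for which $\partial f_N$ is a unit. The element
\[
\partial f=t^M\partial f_N+Mt^{M-1}f_N\,\partial t
\]
then has value $M$. By the chain rule it lies in the extension of $J$. Hence $w(J)\le M$, and the claim follows.

Now \eqref{lcteq} gives $\ell\,a_Y(E)\ge(1+\gamma/2)\,\ell\ord_E(\fa)-1$. Divide by $\ell$ and let $\ell\to\infty$.
\end{proof}

The next lemma is a uniform version of the comparison between multiplier ideals and test ideals. We use that comparison in the following form \cite[Theorem 6.8]{HY}. Suppose that an ideal of a polynomial ring in characteristic zero has log canonical threshold greater than a given rational number $s$. Choose a model over a finitely generated $\mathbb Z$-algebra. Then the reductions at all closed points of some dense open subset of the base have F-pure threshold at least $s$.

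\begin{Lma}\label{uniform}
Fix positive integers $n$ and $L$, and rational numbers $0<s<s'$. There are constants $p_1$ and $C$ with the following property. Let $p\ge p_1$, and let $\m^L\subseteq\fb\subseteq\m$ be an ideal of $S$. If $a_Y(E)\ge s'\ord_E(\fb)$ for all divisors $E$ with center $x$, then $\nu_\fb(p)\ge sp-C$.
\end{Lma}

\begin{proof}
As $\fb$ is $\m$-primary, we may use \'etale coordinates to assume that $x$ is the origin of $Y=\bA^n$. Each such ideal is generated by $\m^L$ and a bounded number of polynomials of degree less than $L$ without constant term. So the ideals occur as geometric fibers of one family over a scheme $P$ of finite type over $\mathbb Z$. They all have at most $C$ generators, with $C$ depending only on $n$ and $L$.

The pigeonhole principle gives $\fb^{(\nu+C)q}\subseteq(\fb^{\nu+1})^{[q]}$ for all $\nu\geq0$. Taking $\nu=\nu_\fb(p)$, we see that the F-pure threshold of $\fb$ is at most $(\nu_\fb(p)+C)/p$.

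We argue by Noetherian induction on $P$. An integral closed subscheme that does not dominate $\Spec\mathbb Z$ involves only one prime, which we exclude. Let $P'$ be an integral closed subscheme that dominates $\Spec\mathbb Z$. A log resolution of the generic ideal spreads out over a dense open subset $P''\subseteq P'$. So all geometric fibers over $P''$ have the same log canonical threshold.

If this threshold is less than $s'$, the hypothesis is never satisfied on $P''$. Otherwise we may shrink $P''$ so that the F-pure threshold is at least $s$ at all its closed points. The inequality $\nu_\fb(p)\ge sp-C$ then holds at those points. For each $p$ it is an open condition on the fiber of $P''$ over $p$, so it holds on that whole fiber. This completes the induction.
\end{proof}

\begin{Thm}\label{Freg}
For every $d$ and every $\delta>0$ there is a number $p_0=p_0(d,\delta)$ with the following property. If $R$ is a hypersurface singularity of dimension $d$ and characteristic $p\ge p_0$, and $\ehk(R)\le3/2-\delta$, then $R$ is strongly F-regular.
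\end{Thm}

\begin{proof}
We may assume that $R$ is singular and that $\delta<1/2$. Put $n=d+1$. Choose a rational number $\gamma$ with $0<\gamma\le3/(\frac32-\delta)-2$, and an integer $L\ge8n/\gamma$. Let $\fb=\fa+\m^L$.

By Proposition~\ref{lct}, Lemma~\ref{uniform} applies to $\fb$ with $s'=1+\gamma/2$ and $s=1+\gamma/4$. Since $\m^{n(p-1)+1}\subseteq\m^{[p]}$, we have $\nu_\fb(p)\le\nu_\fa(p)+np/L$. Hence
\[
\nu_\fa(p)\ge(1+\gamma/8)\,p-C\ge p
\]
for all $p$ beyond a bound that depends only on $d$ and $\delta$. For such $p$ we have $\fa^p\not\subseteq\m^{[p]}$.

We claim that $f^{p-1}J\not\subseteq\m^{[p]}$. Suppose that $f^iJ^u\subseteq\m^{[p]}$ for some $1\le i\le p-1$ and $u\ge1$. Let $g\in J^u$, and let $\partial$ be a partial derivative. The ideal $\m^{[p]}$ is stable under derivations, so
\[
i\,f^{i-1}g\,\partial f+f^i\,\partial g\in\m^{[p]}.
\]
We have $\partial g\in J^{u-1}$. Multiplying by $J$, we obtain $f^{i-1}J^{u+2}\subseteq\m^{[p]}$. If the claim were false, repeating this step would give
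\[
f^iJ^{2(p-i)-1}\subseteq\m^{[p]}\qquad\text{for } 0\le i\le p-1.
\]
Together with $f^p\in\m^{[p]}$, this would imply $\fa^p\subseteq\m^{[p]}$, a contradiction.

Thus some partial derivative $g$ of $f$ satisfies $gf^{p-1}\notin\m^{[p]}$. In particular, $g$ is nonzero in $R$. The ring $R_g$ is regular, so $R$ is strongly F-regular by Glassbrenner's criterion \cite{Gl}.
\end{proof}

\end{document}
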